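\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\D}{\mathsf D}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bJ}{\mathbf J}
\newcommand{\HH}{H\!H}
\newcommand{\hc}{\mathbb H^*}
\newcommand{\Lot}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Hochschild homology with arbitrary coefficients]{The geometric model for Hochschild homology of Soergel bimodules with arbitrary coefficients}
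\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster and Williamson identified the Hochschild homology of a complex Soergel bimodule with conjugation-equivariant cohomology on a reductive group. We prove that such an isomorphism exists with integral and modular coefficients, for every parity complex on every Kac--Moody group, with no prime excluded. When $2$ is invertible, we construct one which is canonical, commutes with all morphisms of parity complexes, and respects cup products. The condition on $2$ is sharp: no natural isomorphism exists for $E_8$ in characteristic $2$, or for $E_8\times\mathrm{PGL}_2$ over the integers.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the geometric description of the Hochschild homology of Soergel bimodules found by Webster and Williamson \cite{WW1}. Their theorem concerns sheaves of complex vector spaces. Soergel bimodules are now used just as much over $\Z$ and in positive characteristic, both in link homology and in modular representation theory. We determine the coefficients over which the description survives, and those over which it is functorial.

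Let $k$ be a Noetherian domain of finite global dimension, such as a field, $\Z$, $\Z_p$ or $\Z[\frac12]$. Let $G$ be a connected complex reductive group or a Kac--Moody group \cite{Ku}. Fix a Borel subgroup $B=TU$, with Weyl group $W$ and flag variety $\B=G/B$, and put $S=H_T^*(pt;k)$. We regard $B$-equivariant complexes on $\B$ as $B\times B$-equivariant complexes on $G$. The symbol $\hc_B(G,-)$ refers to the conjugation action.

For a word $\bi=(s_1,\dots,s_m)$ in the simple reflections, let
\[
\B_\bi=P_{s_1}\times_B\cdots\times_BP_{s_m}/B
\]
be the Bott--Samelson variety. Let $\E_\bi$ be the direct image on $\B$ of its constant sheaf.

\begin{defi}
A \textbf{parity complex} is a direct summand of a finite sum of shifts of the complexes $\E_\bi$. Its \textbf{Soergel bimodule} is the graded $S\otimes S$-module $R(\F)=\hc_{B\times B}(G,\F)$.
\end{defi}

Over a field these are the parity complexes of \cite{JMW}, and in characteristic $0$ they are the semisimple complexes. We write $R_\bi=R(\E_\bi)$. If $2$ is invertible, or if $G=\mathrm{GL}_n$, this is the familiar bimodule $S\otimes_{S^{s_1}}\cdots\otimes_{S^{s_m}}S$. We give Hochschild homology its total grading,
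\[
\HH_*(R)=\bigoplus_i\Tor_i^{S\otimes S}(S,R)[i].
\]
Our starting point is the following.

\begin{thm}[{Webster--Williamson \cite[Theorem 1.2]{WW1}}]
If $G$ is reductive and $k=\mathbb C$, then for every parity complex $\F$ there is an isomorphism of graded $S$-modules
\begin{equation}\label{main}
\HH_*(R(\F))\cong\hc_B(G,\F).
\end{equation}
\end{thm}

Our first result removes both hypotheses.

\begin{thm}\label{A}
An isomorphism \eqref{main} exists for every $G$, every $k$ and every parity complex $\F$.
\end{thm}

Both sides of \eqref{main} are functors, and one wants to identify them as such. We call a family of graded $k$-linear maps between them \textbf{natural} if it commutes with all morphisms $\F\to\G[j]$ of parity complexes. Such a family is automatically $S$-linear. Our central result is the following pair of theorems.

\begin{thm}\label{B}
If $2$ is invertible in $k$, then for every $G$ there is a canonical natural isomorphism \eqref{main}. It is an isomorphism of $S$-algebras when $\F=\E_\bi$, and when $\F$ is the constant sheaf on a smooth Schubert variety.
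\end{thm}

\begin{thm}\label{C}
Suppose that $2$ is not invertible in $k$. Let $G=E_8$ if $2=0$ in $k$, and let $G=E_8\times\mathrm{PGL}_2$ otherwise. Then there is no natural isomorphism \eqref{main}.
\end{thm}

Thus the two functors agree for all $G$ \emph{if and only if} $2$ is invertible in $k$. In that case $\hc_B(G,\F)$ acquires a canonical Hochschild grading, preserved by all morphisms. No other prime has to be inverted, even for $E_8$, whose torsion primes are $2$, $3$ and $5$. We do not classify the individual groups for which naturality holds at $2$.

Earlier work with integral coefficients depends on the freeness of $\HH_*(R(\F))$ over $S$. In characteristic $0$, freeness is due to Rasmussen \cite{Ra} in type $A$ and to Webster and Williamson \cite{WW2} for reductive groups. Kitchloo \cite{Ki} used its integral version, together with Adams operations, to prove \eqref{main} over $\Z$ for Bott--Samelson bimodules of $\mathrm{GL}_n$. He shows that the isomorphism is canonical over $\mathbb Q$; see also \cite{MG}. Freeness is false in our setting, already for the constant sheaf on a group whose cohomology has torsion, and we make no use of it. A different geometric model, by monodromic sheaves, is given in \cite{BT}.

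Our methods come from the Eilenberg--Moore collapse theorems of Gugenheim and May \cite{GM} and Munkholm \cite{Mu}, and from the work of Franz \cite{Fr1,Fr2} and Franz and Fu \cite{FF} on torus actions. In particular, \cite{Fr2,FF} show that the description of the cohomology of a smooth toric variety as a torsion product becomes multiplicative, and natural for toric morphisms, once $2$ is inverted. For one Bott--Samelson variety taken alone, our statements are close to theirs. The main points here are compatibility with all morphisms of sheaves, which requires Gysin maps and non-toric varieties, and the obstruction in Theorem~\ref{C}, which applies to every possible choice of isomorphism.

Section~\ref{knots} states the consequence for link homology. Section~\ref{tori} sets up a substitute over $k$ for the Bernstein--Lunts description of equivariant sheaves on a point, and Section~\ref{formal} collects facts about formal dg-modules. In Section~\ref{geometry} we study Bott--Samelson varieties and prove Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{natural} and~\ref{two}.

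\section{Link homology and integral coefficients}\label{knots}

Let $\sigma=\sigma_{s_1}^{\pm1}\cdots\sigma_{s_m}^{\pm1}$ be a word in the braid group of $W$, with underlying word $\bi$. The $2^m$ subwords $\bj$ of $\bi$ index a cube of subvarieties $\B_\bj\subset\B_\bi$. Attach to each edge the Gysin map or the restriction map, according to the sign of the letter being deleted. With the usual signs and shifts, this gives a complex $F(\sigma)$ with terms $R_\bj$, the Rouquier complex. For $G=\mathrm{GL}_n$, the homology of $\HH_*(F(\sigma))$ is the triply graded homology of the closure of $\sigma$ \cite{Kh,Kr}.

The same cube gives a complex with terms $\hc_B(G,\E_\bj)$. The obstruction of Theorem~\ref{C} does not affect it.

\begin{thm}\label{KR}
For every $G$, $k$ and $\sigma$, this complex is isomorphic to $\HH_*(F(\sigma))$ as a complex of graded $S$-modules.
\end{thm}

For $\mathrm{GL}_n$, compare \cite{Ki}. The proof is in Section~\ref{geometry}.

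\section{Tori and dg-modules}\label{tori}

Let $A$ be a torus, with character lattice $X^*(A)$. We pass freely between a complex torus and its maximal compact subgroup. Let $\cD_A$ be the constructible equivariant derived category $D^b_A(pt;k)$ of \cite{BL}, and put $S_A=k\otimes\Sym X^*(A)$, with characters in degree $2$. For a graded ring $P$, let $\D(P)$ be the derived category of dg-modules.

Let $C_*(A)$ be the normalized singular chain complex of $A$ over $\Z$, with $C_j$ in cohomological degree $-j$. The shuffle product makes it a graded-commutative dg-algebra, whose homology is the exterior algebra on $H_1(A)$.

We use the standard monodromy description of locally constant complexes on a classifying space (see \cite[Appendix A]{Lu}, or \cite{GKM} for real coefficients). It identifies $\cD_A$ with the derived category of dg-modules over $C_*(A)\otimes k$ with finitely generated total cohomology. Restriction along a homomorphism becomes restriction of scalars. The external product $\boxtimes$ becomes $\Lot_k$, through the shuffle quasi-isomorphism $C_*(A)\otimes C_*(A')\to C_*(A\times A')$. These identifications respect composition, associativity and symmetry.

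Since $k$ has finite global dimension, truncating a cofibrant resolution represents each object by a bounded $k$-flat dg-module. We always use such representatives. For the same reason, dg-modules over $S_A$ which are flat as graded modules compute derived tensor products.

\begin{defi}
A \textbf{twisting element} for a homomorphism $\varphi\colon A\to A'$ is a cycle $t\in X^*(A)\otimes C_1(A')$ representing the map $\varphi_*\colon H_1(A)\to H_1(A')$. It defines a functor
\[
\Gamma_t\colon\cD_{A'}\to\D(S_A),\qquad \Gamma_t(M)=(S_A\otimes_kM,\ d+t).
\]
\end{defi}

Here $(d+t)^2=0$ because $dt=t^2=0$. Filtering by the degree in $S_A$ shows that $\Gamma_t$ preserves quasi-isomorphisms. For homomorphisms $\psi\colon A'\to A''$ and $\chi\colon A_0\to A$, and for a twisting element $t'$ of another homomorphism with source $A$, the definition gives
\begin{equation}\label{taut}
\begin{gathered}
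\Gamma_t(\psi^*M)=\Gamma_{\psi_*t}(M),\qquad
S_{A_0}\Lot_{S_A}\Gamma_t(M)=\Gamma_{\chi^*t}(M),\\
\Gamma_t(M)\Lot_{S_A}\Gamma_{t'}(M')=\Gamma_{t\times1+1\times t'}(M\boxtimes M').
\end{gathered}
\end{equation}

\begin{lem}\label{gauge}
Let $t,t'$ be twisting elements for $\varphi$, and choose $h\in X^*(A)\otimes C_2(A')$ with $dh=t-t'$. Multiplication by $e^h=\sum h^j/j!$ is an isomorphism $\Gamma_t\to\Gamma_{t'}$. Up to homotopy it depends only on $h$ modulo boundaries.
\end{lem}

\begin{proof}
For $c\in C_2(A')$, the power $c^j$ is a sum over $(2,\dots,2)$-shuffles. The symmetric group on $j$ letters permutes these freely and does not change the summands. So $c^j$ is divisible by $j!$, and hence so is $h^j$. The series $e^h$ acts on $\Gamma_t(M)$ because $M$ is bounded. It has inverse $e^{-h}$, and $(d+t')e^h=e^h(d+t)$.

If $h$ is changed by $du$, then $e^h$ is multiplied by $e^{du}$. For $j>0$, the cycle $(du)^j/j!$ becomes a boundary after multiplication by $j!$. The group $\Sym^jX^*(A)\otimes H_*(A')$ is torsion free, so this cycle is itself a boundary. Thus $e^{du}=1+dv$ for a series $v$, and multiplication by $v$ is a homotopy from $e^{du}$ to the identity.
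\end{proof}

Choose a twisting element $t_A$ for the identity of each torus $A$, and put $\Gamma_A=\Gamma_{t_A}$.

\begin{prop}\label{Gamma}
There are natural isomorphisms $H^*\Gamma_A(M)\cong H_A^*(M)$ and
\begin{align*}
\beta_\varphi&\colon S_A\Lot_{S_{A'}}\Gamma_{A'}(M)\to\Gamma_A(\varphi^*M),\\
\mu&\colon\Gamma_A(M)\Lot_{S_A}\Gamma_A(M')\to\Gamma_A(M\Lot M'),
\end{align*}
which induce the usual restriction maps and products in equivariant cohomology.

If $2$ is invertible in $k$, the choices can be made so that $\mu$ makes $\Gamma_A$ a symmetric monoidal functor, and so that the $\beta_\varphi$ are monoidal and compatible with composition. The resulting structure is well defined up to canonical isomorphism.
\end{prop}

\begin{proof}
Write $t_A=\sum x_i\otimes c_i$ in a basis of $X^*(A)$. The $c_i$ define a quasi-isomorphism from an exterior algebra $\Lambda$ to $C_*(A)\otimes k$. The complex $\Gamma_A(M)$ consists of the $\Lambda$-linear maps from the Koszul resolution of $k$ to $M$. So its cohomology is $\Hom^*(k,M)=H_A^*(M)$.

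Both $\varphi^*t_{A'}$ and $\varphi_*t_A$ are twisting elements for $\varphi$. Lemma~\ref{gauge} and \eqref{taut} therefore give $\beta_\varphi$. Both $t_A\times1+1\times t_A$ and $\delta_*t_A$ are twisting elements for the diagonal $\delta\colon A\to A\times A$, and this gives $\mu$. These maps are natural and are the identity on the unit object $k$. Hence they have the stated effect on $\Hom^*(k,-)$.

Now let $2$ be invertible, and use chains over $\Z[\frac12]$. Call a chain \emph{skew} if inversion in the torus multiplies it by $-1$; the use of such representatives comes from \cite{Fr2,FF}. Inversion acts on $H_j$ by $(-1)^j$. By averaging, skew twisting elements exist, and any two for the same homomorphism differ by $dh$ with $h$ skew. Two such $h$ differ by a skew $2$-cycle, which is a boundary. By Lemma~\ref{gauge}, there is therefore exactly one isomorphism $\Gamma_t\to\Gamma_{t'}$ of the form $e^h$ with $h$ skew.

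Make all choices skew. The operations $\psi_*$, $\chi^*$ and addition preserve skewness and are compatible with exponentials. In any of the required coherence diagrams, \eqref{taut} identifies each of the two composites with a map
\[
e^h\colon\Gamma_t(M_1\boxtimes\cdots\boxtimes M_r)\to\Gamma_{t'}(M_1\boxtimes\cdots\boxtimes M_r)
\]
with $h$ skew, for the same $t$ and $t'$. The composites are therefore equal. The same argument compares two systems of choices.
\end{proof}

For an $A$-manifold $X$ of finite homotopy type, let $\Gamma_A(X)$ be $\Gamma_A$ of the direct image of $k_X$ to a point. Suppose that $Y\to X$ is an $A$-equivariant principal bundle for a torus $N$. Then $\beta$ and pullback give an isomorphism
\begin{equation}\label{kappa}
\kappa_Y\colon\Gamma_A(X)\to\Gamma_{A\times N}(Y)\qquad\text{in }\D(S_A).
\end{equation}
By base change, it commutes with pullback along an equivariant map $g\colon X'\to X$, when $X'$ carries the bundle $g^*Y$. It also commutes with the Gysin map of $g$, when $g$ is proper and oriented.

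\section{Hochschild homology and formal dg-modules}\label{formal}

Let $\F$ be a parity complex. Pull it back along the $T$-bundle $G/U\to\B$ and push it forward to a point. This gives an object of $\cD_{T\times T}$. Its equivariant cohomology is $R(\F)$, and its equivariant cohomology for the diagonal torus is $\hc_B(G,\F)$. For Kac--Moody groups we take these as the definitions; only finite-dimensional varieties are involved. Let $\Gamma(\F)\in\D(S\otimes S)$ be the image of this object under $\Gamma_{T\times T}$. Proposition~\ref{Gamma} gives a natural isomorphism
\begin{equation}\label{basechange}
\hc_B(G,\F)\cong H^*\bigl(S\Lot_{S\otimes S}\Gamma(\F)\bigr).
\end{equation}
As in \cite{WW1}, the problem is thus to show that $\Gamma(\F)$ is \emph{formal}, that is, isomorphic to its cohomology $R(\F)$. For Theorem~\ref{B} this must be done naturally in $\F$.

For the rest of this section, let $P$ be a polynomial ring over $k$ on finitely many generators of degree $2$. We regard finitely generated graded $P$-modules as dg-modules with zero differential. Totalizing a finite projective resolution gives
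\begin{equation}\label{ext}
\Hom_{\D(P)}(M,M')=\bigoplus_{i\ge0}\Ext^i_P(M,M')^{-i},
\end{equation}
where the last superscript is the internal degree. Composition adds the indices $i$. We call a morphism \textbf{strict} if it lies in the summand $i=0$, that is, if it is a homomorphism of modules.

\begin{lem}\label{summand}
A direct summand in $\D(P)$ of a finitely generated graded module $M$ is formal.
\end{lem}

\begin{proof}
Let $e$ be the corresponding idempotent, and $e_0$ its strict component, which is also an idempotent. The summands of \eqref{ext} with $i>0$ form a nilpotent ideal. So $u=ee_0+(1-e)(1-e_0)$ is invertible, and $eu=ue_0$. The image of $e$ is therefore isomorphic to $e_0M$.
\end{proof}

Let $f\in P$ be nonzero and homogeneous, and let $M$ be a dg-module with cohomology in even degrees. The triangle defining $P/f$ gives
\begin{equation}\label{cone}
\Hom_{\D(P)}(P/f,M)=\{c\in H^0(M)\mid fc=0\}.
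\end{equation}
The next lemma is the algebraic form of an argument of Strickland \cite{St}.

\begin{lem}\label{strickland}
Suppose that $2$ is invertible in $k$. Let $f_1,\dots,f_r\in P$ be a regular sequence of homogeneous elements of positive degree. Let $M$ be a commutative algebra object of $\D(P)$ whose cohomology is even and is killed by each $f_i$. Then there is exactly one morphism of algebra objects $P/(f_1,\dots,f_r)\to M$.
\end{lem}

\begin{proof}
The source is the derived tensor product of the $P/f_i$, which is their coproduct as commutative algebra objects. So we may take $r=1$. Represent $Q=P/f_1$ by its Koszul complex, with basis $1,\epsilon$, where $\epsilon$ is odd. By \eqref{cone} there is a unique unital morphism $u\colon Q\to M$.

Consider $\delta=m_M(u\otimes u)-um_Q\colon Q\Lot Q\to M$, where $m$ denotes multiplication. It vanishes on $1\otimes1$. Since $H^*(M)$ is even, it vanishes on the subcomplex spanned by $1\otimes1$, $\epsilon\otimes1$ and $1\otimes\epsilon$. So it factors through the quotient spanned by $\epsilon\otimes\epsilon$. The transposition $\tau$ acts on this quotient by $-1$, whence $\delta\tau=-\delta$. Commutativity gives $\delta\tau=\delta$. Thus $\delta=0$.
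\end{proof}

\begin{lem}\label{duality}
Let $P=S[y_1,\dots,y_r]$ and $R=P/(f_1,\dots,f_r)$, for a regular sequence of homogeneous elements of positive degree. Let $R'$ be a graded $R$-module which is finite and free over $S$. If a morphism $\gamma\colon R'\to R$ in $\D(P)$ commutes with the action of the algebra object $R$, then it is strict.
\end{lem}

\begin{proof}
The strict component of $\gamma$ is also $R$-linear. Subtracting it, we may assume that it is zero, and we must show that $\gamma=0$.

Let $\pi\in\Ext^r_P(R,P)$ be the projection of the Koszul complex onto its top term. Self-duality of the Koszul complex says that the pairing $\pi m_R$ on $R\Lot_PR$ is perfect. So it suffices to show that $\pi m_R(1\otimes\gamma)=0$. By $R$-linearity, this is the composite of $\pi\gamma$ with the action map of $R'$. Now $\pi\gamma$ lies in $\Ext_P^{>r}(R',P)$. This group vanishes, because $R'$ is free over $S$ and so has projective dimension at most $r$ over $P$.
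\end{proof}

\section{The geometry of Bott--Samelson complexes}\label{geometry}

Let $X_\bi\to\B_\bi$ be the pullback of $G/U\to\B$, so that $\Gamma(\E_\bi)=\Gamma_{T\times T}(X_\bi)$. In this section $k$ is arbitrary.

\begin{prop}\label{cube}
Fix a word $\bi$. For its subwords $\bj$ there are isomorphisms $\Gamma(\E_\bj)\cong R_\bj$, inducing the identity on cohomology, under which the restriction and Gysin maps for deleting a letter are strict.
\end{prop}

\begin{proof}
We use compact tori. Let $\phi_j\colon\mathrm{SU}(2)\to P_{s_j}$ be the homomorphism attached to the simple root $\alpha_j$ of $s_j$. Put $Y=\mathrm{SU}(2)^m\times T$ and $N=(S^1)^m$, and map $Y$ to $X_\bi$ by
\[
(g_1,\dots,g_m,t)\mapsto[\phi_1(g_1),\dots,\phi_m(g_m)t].
\]
For $(t_0,t',z)\in T\times T\times N$, set $t_j=t_{j-1}\alpha_j^\vee(z_j)$. Let this element act on the first row $(a_j,b_j)$ of $g_j$, and on $t$, by
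\[
(a_j,b_j)\mapsto(z_j^{-1}a_j,\ \alpha_j(t_{j-1})z_jb_j),\qquad t\mapsto t_mt\,t'^{-1}.
\]
This replaces $\phi_j(g_j)$ by $t_{j-1}\phi_j(g_j)t_j^{-1}$. The group $N$ acts freely, and $Y/N$ is the reduction of the bundle $X_\bi\to\B_\bi$ to the compact torus. The preimage $Y_\bj$ of $X_\bj$ is defined by $b_j=0$ for the deleted letters. By \eqref{kappa}, it suffices to treat the objects $\Gamma_{T\times T\times N}(Y_\bj)$ over the ring $P=(S\otimes S)[y_1,\dots,y_m]$.

Choose a basis of $X^*(T)$. Then $Y_\bj$ is a product of $m+\dim T$ unit spheres of representations. By the Gysin triangle, $\Gamma$ of such a sphere is the cone of its Euler class. Up to sign, the $j$th Euler class for $j\le m$ is $y_j$ or $y_j(y_j+\ell_j)$. Here $\ell_j$ is a linear form in the left copy of $S$ and $y_1,\dots,y_{j-1}$. Each remaining Euler class is a generator of the right copy of $S$, minus a linear form in the left copy and the $y_j$.

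Each class is monic in a new variable, so together they form a regular sequence $f_1,f_2,\dots$. Applying $\mu$ in a fixed order gives
\[
\Gamma_{T\times T\times N}(Y_\bj)\cong P/f_1\Lot_PP/f_2\Lot_P\cdots=R_\bj.
\]
Since $\mu$ is natural, the restriction or Gysin map for one letter is a tensor product of identities with one morphism $P/f\to P/f'[2d]$. That morphism is strict by \eqref{cone}. The tensor product is then strict too, as there are no higher Tor groups.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{KR}]
By Proposition~\ref{cube} and Lemma~\ref{summand}, $\Gamma(\F)$ is formal for every parity complex. Theorem~\ref{A} follows from \eqref{basechange}. Theorem~\ref{KR} follows by applying \eqref{basechange} to the cube of Proposition~\ref{cube}.
\end{proof}

To describe all morphisms we need slightly more varieties. Let $\bJ=(J_1,\dots,J_m)$ be a sequence of sets of one or two simple reflections, each generating a finite group. Define $\B_\bJ$, $X_\bJ$ and $\E_\bJ$ as before, using the parabolic subgroups $P_{J_i}$.

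Call a morphism between shifts of the $\E_\bJ$ \textbf{elementary} if it is a sum of composites of
\begin{itemize}
\item multiplications by classes in $H_T^*(\B_\bJ)$, and
\item pullback and Gysin maps for $B$-equivariant morphisms $\B_{\bJ'}\to\B_\bJ$ over $\B$.
\end{itemize}
The following is a geometric form of Libedinsky's light leaves argument \cite{Li}; compare \cite[Part III]{RW}. We include a proof which places no condition on $k$ or on the root datum.

\begin{prop}\label{generate}
Every morphism $\E_\bi\to\E_\bj[d]$ is elementary.
\end{prop}

\begin{proof}
We suppress shifts. For a simple reflection $s$, let $\pi\colon\B\to G/P_s$ be the projection and put $\Theta=\pi^*\pi_*$. Then $\Theta\E_\bJ=\E_{\bJ s}$, and $\Theta$ preserves elementary morphisms by base change.

The functor $\Theta$ is self-adjoint up to shift. On $\E_\bj$, the counit is the Gysin map for the multiplication $\B_{\bj ss}\to\B_{\bj s}$, followed by restriction to $\B_\bj$. So the counit is elementary. By adjunction we may therefore assume that $\bi$ is empty.

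For $x\in W$, let $j_x\colon C_x\to\B$ be the Schubert cell and put $M_x(\F)=H_T^*(j_x^!\F)$. If $\bx$ is a reduced word for $x$, then $M_x(\E_\bx)=S\cdot1$. Call a homogeneous element of $M_x(\E_\bj)$ \emph{reachable} if it is $f(1)$ for an elementary $f\colon\E_\bx\to\E_\bj$.

This does not depend on $\bx$. Indeed, the varieties of two reduced words related by a braid move map to a common $\B_\bJ$, isomorphically over $C_x$. The Gysin map of one followed by the pullback of the other sends $1$ to $1$.

Since $M_e(\F)=\Hom^*(\E_\emptyset,\F)$, it suffices to show that all homogeneous elements of all $M_x(\E_\bj)$ are reachable. We prove this by induction on the length of $\bj$, along with the fact that these modules are even. The empty word is clear.

Let $y<ys$ and $x\in\{y,ys\}$. The map $C_x\to\pi(C_y)$ is an affine bundle. So, up to an even shift, $M_x(\Theta\F)$ is the equivariant cohomology of the $!$-restriction of $\F$ to $C_y\cup C_{ys}$. Whenever $M_y(\F)$ and $M_{ys}(\F)$ are even, we obtain a natural exact sequence
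\[
0\to M_y(\F)\to M_x(\Theta\F)\to M_{ys}(\F)\to0,
\]
whose maps have even degree. This applies to $\E_\bj$ by induction. It also applies to $\E_\by$ and $\E_{\by s}$, where $\by$ is a reduced word for $y$, because $\B_{\by s}\to\B$ is an isomorphism over $C_y\cup C_{ys}$.

By induction and naturality of the sequence, $M_x(\E_{\bj s})$ is spanned by the images of $M_x(\E_{\by s})$ and $M_x(\E_{\by ss})$ under maps $\Theta f$ with $f$ elementary. The map $\B_{\by ss}\to\B_{\by s}$ is a $\mathbb P^1$-bundle with a $B$-stable section. Hence there is an elementary isomorphism $\E_{\by s}\oplus\E_{\by s}[-2]\to\E_{\by ss}$, and only $M_x(\E_{\by s})$ remains. For $x=ys$ it is generated by $1$. For $x=y$ it is generated by the Thom class of the divisor $C_y\subset C_y\cup C_{ys}$. This class is the image of $1$ under the Gysin map $\E_\by\to\E_{\by s}$.
\end{proof}

\section{Naturality}\label{natural}

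In this section $2$ is invertible in $k$, and we use the coherent structure of Proposition~\ref{Gamma}. Each $\Gamma_A(X)$ is then a commutative algebra object. The maps $\kappa_Y$ are morphisms of algebras, and they are transitive in towers of bundles.

\begin{defi}
A \textbf{presentation} of an $A$-manifold $X$ is an $A$-equivariant principal bundle $Y\to X$ for a torus $N$, such that
\[
S_{A\times N}\to H^*_{A\times N}(Y)=H_A^*(X)
\]
is onto, with kernel generated by a regular sequence of homogeneous elements of positive degree.
\end{defi}

The fibre product of a presentation with any other equivariant torus bundle is again a presentation. Each new variable comes with one new relation, which expresses it in terms of the old variables.

\begin{lem}\label{present}
The $T\times T$-manifold $X_\bJ$ has a presentation with $\dim T+\dim N$ relations. Its equivariant cohomology is finite and free over the left copy of $S$.
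\end{lem}

\begin{proof}
First take $k=\Z[\frac12]$. A simply connected group of rank at most $2$ has no odd torsion primes. So, by Borel's theorem \cite{Bo,De}, $H^*(P_J/B)$ is generated by the classes of the $|J|$ Schubert divisors, subject to $|J|$ relations.

The variety $\B_\bJ$ is a tower of bundles with these fibres and with structure group $B$. The divisors are $B$-stable, so they define $T$-equivariant line bundles on the tower. By the Leray--Hirsch theorem, $H_T^*(\B_\bJ)$ is finite and free over $S$, and is generated by their Chern classes. Lifts of the relations of the fibres generate all relations, by the graded Nakayama lemma.

There are as many relations as generators and the quotient is finite over $S$. Since the polynomial ring is Cohen--Macaulay, the relations form a regular sequence. Their Koszul complex resolves a free $\Z[\frac12]$-module, so all of this persists over any $k$.

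Let $Y$ be the pullback to $X_\bJ$ of the torus bundle of these line bundles. The right copy of $S$ contributes $\dim T$ further variables and relations.
\end{proof}

Let $Y$ be a presentation of $X$, and put $R=H_A^*(X)$. By Lemma~\ref{strickland} there is a unique algebra morphism $R\to\Gamma_{A\times N}(Y)$ in $\D(S_{A\times N})$. It is the identity on cohomology, because $R$ is a cyclic module. Composing with $\kappa_Y^{-1}$ gives an isomorphism of algebra objects
\[
\theta_X\colon H_A^*(X)\to\Gamma_A(X)\qquad\text{in }\D(S_A).
\]

\begin{prop}\label{pullback}
The map $\theta_X$ is independent of the presentation. It commutes with pullback along every equivariant map $g\colon X'\to X$ between manifolds which admit presentations.
\end{prop}

\begin{proof}
Suppose first that $g$ is covered by a map of presentations $Y'\to Y$, equivariant for a projection $N'\to N$. By restriction of scalars, $\Gamma_{A\times N'}(Y')$ is a commutative algebra object of $\D(S_{A\times N})$ with even cohomology. There are two algebra morphisms from $H_A^*(X)$ to it, one through $H_A^*(X')$ and one through $\Gamma_{A\times N}(Y)$. They agree by Lemma~\ref{strickland}. Thus $g^*\theta_X=\theta_{X'}g^*$ for these presentations.

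Any two presentations of $X$ are dominated by their fibre product. Taking $g$ to be the identity therefore proves independence. For general $g$, use the presentation $Y'\times_XY$ of $X'$.
\end{proof}

\begin{prop}\label{gysin}
Let $g\colon X'=X_{\bJ'}\to X=X_\bJ$ be induced by a $B$-equivariant morphism $\B_{\bJ'}\to\B_\bJ$ over $\B$. Then $\theta$ commutes with the Gysin map of $g$.
\end{prop}

\begin{proof}
Let $Y$ be the presentation of $X$ from Lemma~\ref{present}. Put $A=T\times T\times N$ and $Y'=g^*Y$, and write $R=H_A^*(Y)$ and $R'=H_A^*(Y')$.

As an $A$-manifold, $Y$ is its own presentation. If $Y_1$ is a presentation of $X'$, then $Y'\times_{X'}Y_1$ is a presentation both of the $A$-manifold $Y'$ and of the $T\times T$-manifold $X'$. By transitivity of $\kappa$, we have $\kappa_Y\theta_X=\theta_Y$ and $\kappa_{Y'}\theta_{X'}=\theta_{Y'}$. So it suffices to treat the Gysin map of $Y'\to Y$.

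Using $\theta_Y$ and $\theta_{Y'}$, regard this map as a morphism $\gamma\colon R'\to R[2d]$ in $\D(S_A)$. By Proposition~\ref{pullback}, the action of $\Gamma_A(Y)$ on $\Gamma_A(Y')$ corresponds to the ordinary action of $R$ on $R'$. By the projection formula, $\gamma$ is $R$-linear. Lemmas~\ref{present} and~\ref{duality} now show that $\gamma$ is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The isomorphisms $\theta\colon R(\E_\bJ)\to\Gamma(\E_\bJ)$ commute with multiplication by cohomology classes, since they are algebra morphisms. By Propositions~\ref{pullback} and~\ref{gysin} they commute with all elementary morphisms. By Proposition~\ref{generate} they are natural on the $\E_\bi$. They therefore extend uniquely, through shifts, sums and summands, to a natural isomorphism $R(\F)\to\Gamma(\F)$ on parity complexes. Combining it with \eqref{basechange} gives \eqref{main}. No choices remain, by Propositions~\ref{Gamma} and~\ref{pullback}.

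For $\F=\E_\bi$ the isomorphism is multiplicative, because $\theta$ is an algebra morphism and $\beta$ is monoidal. Finally, let $\F$ be the constant sheaf on a smooth Schubert variety, and let $\B_\bi$ be a Bott--Samelson resolution of it. The pullback $\F\to\E_\bi$ is split by the Gysin map. So it induces injective ring homomorphisms on both sides of \eqref{main}, and multiplicativity for $\F$ follows from naturality.
\end{proof}

\begin{remark}
The diagonal torus played no special role. For any homomorphism of tori $A\to T\times T$, the same proofs give $\hc_A(G,\F)\cong\Tor_*^{S\otimes S}(S_A,R(\F))$, naturally in $\F$ and $A$ when $2$ is invertible. This includes twisted conjugation and ordinary cohomology.
\end{remark}

\section{The prime 2}\label{two}

In characteristic $2$, the element $w_0=-1$ of the Weyl group of $E_8$ acts trivially on $S$. The cosets $T$ and $T\dot w_0$ therefore define the same bimodule, although conjugation acts trivially on the first and transitively on the second. We will show that a natural isomorphism would match their cohomology groups in too many ways at once.

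Let $K$ be the compact group of type $E_8$, with maximal torus $T$, and put $V=X^*(T)/2$. The unimodular form on the root lattice identifies $V$ with the subgroup $T[2]$, and also with its character group. The quadratic form $q(\lambda)=(\lambda,\lambda)/2$ descends to $V$. Reduction modulo $2$ is a bijection from the $120$ positive roots to the vectors with $q=1$ \cite[Ch.~VI, \S4, Exercise 1]{Bou}. In what follows, ``isotropic'' refers to the bilinear form. Call a subspace $L\subset V$ \textbf{admissible} if $L=L^\perp$ and $q|_L\ne0$.

\begin{lem}\label{lagr}
\begin{enumerate}
\item Let $L$ be admissible, and let $H$ be the identity component of its centralizer in $K$. Then the Weyl group $W_H$ contains $w_0$ and fixes $L$ pointwise.
\item Every isotropic plane $\Pi\subset V$ is the intersection of the admissible subspaces containing it.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The roots of $H$ are those lying in $L^\perp=L$. Since $q|_L$ is a nonzero linear form, there are eight positive ones. Their mutual inner products are even, hence zero. So the product of their reflections is $-1$.

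(2) It suffices to show that the admissible subspaces containing $\Pi$ span $\Pi^\perp$. Any vector of $\Pi^\perp$ lies in an isotropic $3$-space $E\supset\Pi$. The form $q$ does not vanish on $E^\perp$, since $E^\perp$ is not isotropic. So $E$ is contained in an admissible subspace.
\end{proof}

The contradiction will come from the following fact about the Fano plane.

\begin{lem}\label{fano}
Let $k$ be a field of characteristic $2$, and let $E$ be a $3$-dimensional $\FF_2$-vector space. There is no additive map $F\colon\Lambda^2E\to k\otimes\Sym^2E$ such that, for all independent $\phi,\phi'\in E$,
\[
F(\phi\wedge\phi')\in k^\times\phi\phi'+k\phi^2+k\phi'^2.
\]
\end{lem}

\begin{proof}
Choose a basis $f_1,f_2,f_3$, and write $F(f_i\wedge f_j)=\lambda_{ij}f_if_j+c_{ij}f_i^2+c_{ji}f_j^2$. For distinct $i,j,l$, the condition on $(f_i+f_j)\wedge f_l$ gives $\lambda_{il}=\lambda_{jl}$ and $c_{il}=c_{jl}$. So all the $\lambda_{ij}$ equal one scalar $\lambda\ne0$, and $\sum_{i\ne j}c_{ij}=0$.

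Now $(f_1+f_2)\wedge(f_1+f_3)=\sum_{i<j}f_i\wedge f_j$. Its image under $F$ must vanish at the point $f_1=f_2=f_3=1$. But its value there is $3\lambda+\sum_{i\ne j}c_{ij}=\lambda$.
\end{proof}

\begin{prop}\label{E8}
Let $G=E_8$ and let $k$ be a field of characteristic $2$. Suppose we are given graded $S$-linear maps
\[
\Phi_\F\colon\HH_*(R(\F))\to\hc_B(G,\F)
\]
for the constant sheaf $k_\B$ and for all $\E_\bi$, commuting with the morphisms between shifts of these complexes that are defined over $\Z$. Then $\Phi_{\E_\emptyset}$ is not bijective.
\end{prop}

\begin{proof}
Put $Z=R(k_\B)=H_T^*(K/T)$, $\Phi=\Phi_{k_\B}$ and $\Phi_e=\Phi_{\E_\emptyset}$. Suppose that $\Phi_e$ is bijective. For $w\in W$, let $S_w=H^*_{T\times T}(T\dot w)$, and consider the restriction maps
\[
\rho_w\colon H_T^*(K)\to H_T^*(T\dot w),\qquad\rho'_w\colon\HH_*(Z)\to\HH_*(S_w).
\]
We compute $\HH_*(M)$ by the Koszul complex $M\otimes\Lambda V$, in which $\phi\in V$ has degree $1$ and differential $\phi\otimes1-1\otimes\phi$. Then
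\[
\HH_*(S_e)=\HH_*(S_{w_0})=S\otimes\Lambda V.
\]
On the geometric side, $H_T^*(T)=S\otimes H^*(T)$. The torus acts transitively on $T\dot w_0$, with stabilizer $T[2]$, so
\[
C:=H_T^*(T\dot w_0)=H^*(BT[2])=k\otimes\Sym V,
\]
with $V$ in degree $1$. A character acts on $C$ by the square of its reduction. In particular $C$ is free over $S$.

\smallskip
\emph{Step 1. There is a graded $S$-linear map $\Phi_0\colon S\otimes\Lambda V\to C$ with $\rho_{w_0}\Phi=\Phi_0\rho'_{w_0}$.}

Let $\iota\colon\HH_*(S_{w_0})\to\HH_*(Z)$ be induced by the Gysin map of the point $w_0B\in\B$. Let $\zeta\in Z$ be the class of this point, and let $\Delta\in S$ be the product of the positive roots. Then $\iota\rho'_{w_0}$ is multiplication by $\zeta$, and $\zeta$ restricts to $\Delta$ at $w_0$.

Let $\bx$ be a reduced word for some $x\ne w_0$. The image of $\B_\bx$ misses $w_0B$, so any class $\iota(c)$ maps to zero in $\HH_*(R_\bx)$. Hence $\Phi\iota(c)$ pulls back to zero on $X_\bx$. The coset $T\dot x$ lifts equivariantly to $X_\bx$, so $\rho_x\Phi\iota(c)=0$.

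For a positive root $\alpha$, consider the preimage in $K$ of the $T$-stable sphere in $K/T$ joining $w_0$ and $s_\alpha w_0$. Inside it, the complement of $T\dot s_\alpha\dot w_0$ is a tubular neighbourhood of $T\dot w_0$, with Euler class $\alpha$. The class $\Phi\iota(c)$ vanishes on $T\dot s_\alpha\dot w_0$. By the Thom isomorphism, $\rho_{w_0}\Phi\iota(c)$ is divisible by $\alpha$.

The positive roots are pairwise coprime in $S$ and $C$ is free, so we may define $\Phi_0=\Delta^{-1}\rho_{w_0}\Phi\iota$. Since $\Phi$ commutes with $\zeta$,
\[
\Delta\,\rho_{w_0}\Phi(z)=\rho_{w_0}\Phi(\zeta z)=\Delta\,\Phi_0\rho'_{w_0}(z).
\]
This completes Step 1.

\smallskip
For $\omega\in\Lambda^2V$, write $\Phi_e(\omega)=b(\omega)\otimes1+1\otimes a(\omega)$, with $b(\omega)\in S$ and $a(\omega)\in H^2(T)$. Since $\Phi_e$ is bijective and maps $S\cdot1$ onto $S\cdot1$, the map $a$ is injective. Define an additive map
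\[
F\colon\Lambda^2V\to k\otimes\Sym^2V,\qquad F(\omega)=\Phi_0(\omega)-b(\omega)\cdot1.
\]

\emph{Step 2. If $L$ is admissible and $0\ne\omega\in\Lambda^2L$, then $F(\omega)$ lies in $k\otimes\Sym^2L$ and is not a linear combination of squares.}

Let $H$ be as in Lemma~\ref{lagr}, and let $\tau\in Z$ be the class of the submanifold $H/T\subset K/T$. At a fixed point $w\notin W_H$ it restricts to $0$. At $w\in W_H$ it restricts to the product $\eta$ of the positive roots not in $L$.

Restriction of $Z$ to the fixed points is injective, because the roots are nonzero in $S$. Since $W_H$ fixes $L$, it follows that $\tau\cdot(\phi\otimes1-1\otimes\phi)=0$ for $\phi\in L$. So $\tau\otimes\omega$ is a Koszul cycle. Its image under both $\rho'_e$ and $\rho'_{w_0}$ is $\eta\,\omega$. By naturality and Step 1, the class $\xi=\Phi(\tau\otimes\omega)$ satisfies
\[
\rho_e(\xi)=\eta\,\Phi_e(\omega),\qquad\rho_{w_0}(\xi)=\eta\,\Phi_0(\omega).
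\]

Now restrict the equivariance from $T$ to its subgroup $L$, which acts trivially on $H$. A path in $H$ from $1$ to $\dot w_0$ gives an $L$-equivariant homotopy between the maps $t\mapsto t$ and $t\mapsto t\dot w_0$ from $T$ to $K$. So $\rho_e(\xi)$ and $\rho_{w_0}(\xi)$ have the same image in $H^*(BL)\otimes H^*(T)$.

Each factor of $\eta$ is a nontrivial character of $L$. So $\eta$ is nonzero in the domain $H^*(BL)$ and can be cancelled. Writing $r\colon C\to H^*(BL)\otimes H^*(T)$ for the restriction map, we obtain
\begin{equation}\label{key}
r(F(\omega))=1\otimes a(\omega).
\end{equation}

The ring homomorphism $r$ sends $\psi\in V$ to $\psi|_L\otimes1+1\otimes\bar\psi$. Here $\psi\mapsto\bar\psi$ is an isomorphism onto $H^1(T;\FF_2)$, because it comes from the covering $T\to T/T[2]\cong T\dot w_0$. The kernel of $\psi\mapsto\psi|_L$ is $L^\perp=L$.

Choose a complement $L'$ to $L$. Decompose $F(\omega)$ according to
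\[
\Sym^2V=\Sym^2L'\oplus(L'\otimes L)\oplus\Sym^2L.
\]
The component of \eqref{key} in $H^2(BL)$ shows that the first part vanishes. The component in $H^1(BL)\otimes H^1(T)$ then shows that the second part vanishes. Finally, $r$ sends squares into $H^2(BL)\otimes1$, whereas $a(\omega)\ne0$. This completes Step 2.

\smallskip
Let $\phi,\phi'$ span an isotropic plane $\Pi$. By Step 2 and Lemma~\ref{lagr}(2), $F(\phi\wedge\phi')$ lies in $k\otimes\Sym^2\Pi$, and its coefficient of $\phi\phi'$ is nonzero. Restricting $F$ to an isotropic $3$-space contradicts Lemma~\ref{fano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For a complex defined over $\Z$, both sides of \eqref{main} with coefficients in an $\FF_2$-algebra are obtained from $\FF_2$ by extension of scalars. By passing to a residue field, Proposition~\ref{E8} therefore holds over every nonzero $\FF_2$-algebra. This settles the case in which $2=0$ in $k$.

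Now suppose that $2$ is a nonzero nonunit, so that $k$ is flat over $\Z$. Suppose that $\Psi$ is a natural isomorphism for $E_8\times\mathrm{PGL}_2$. We use the second factor to introduce coefficients modulo $2$.

Let $\G$ be the constant sheaf for $\mathrm{PGL}_2$. Over $\Z$, the proof of Proposition~\ref{cube} gives $R(\G)=\Z[x,y]/(y^2+xy)$, where the root acts by $x$ on the left and by $x+2y$ on the right. Thus
\[
\HH_0(R(\G))=\Z[x]\oplus\FF_2[x]\,y,\qquad\HH_1(R(\G))\cong\Z[x].
\]
By Theorem~\ref{A}, $\hc_B(\mathrm{PGL}_2,\G)$ has the same description as a $\Z[x]$-module. A complex of abelian groups is quasi-isomorphic to its cohomology. So the complexes computing the two sides of \eqref{main} for $\G$ each have a direct summand $\FF_2[-2]$ in the derived category, given by the torsion class $y$.

Let $\F$ be one of the complexes on $E_8$ in Proposition~\ref{E8}. By the K\"unneth formula, each side of \eqref{main} for $\F\boxtimes\G$ has a direct summand which is the corresponding side for $\F$ with coefficients in $k/2$, shifted by $2$. The inclusion and projection are natural in $\F$. Composing $\Psi_{\F\boxtimes\G}$ with them gives maps $\Phi_\F$ as in Proposition~\ref{E8}, over $k/2$.

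For $\F=\E_\emptyset$, both sides of \eqref{main} are free over $k$. If $M$ is either of them, the torsion submodule of the corresponding side for $\F\boxtimes\G$ is $(M/2)[x]\,y$. The isomorphism $\Psi$ identifies these torsion submodules and commutes with $x$. The induced map modulo $x$ is $\Phi_{\E_\emptyset}$. So $\Phi_{\E_\emptyset}$ is bijective, contrary to Proposition~\ref{E8}.
\end{proof}

\end{document}
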